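\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}

\title{Solving equations near the poles of the Gamma function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gamma function, existential closedness, Brouwer's fixed point theorem}
\subjclass[2020]{33B15, 30D35, 32A60}

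\begin{document}

\begin{abstract}
Eterovi\'c and Padgett proved that the graph of $\Gamma$ meets a variety $V\subseteq\CC^{2n}$ in a Zariski dense set whenever $V$ projects dominantly to the first $n$ coordinates and has no constant coordinate. We give a short proof, which finds the intersection points next to the poles of $\Gamma$ using the identity $\Gamma(z+1)=z\Gamma(z)$ and Brouwer's fixed point theorem. The argument also bounds the number of such points from below for every $n$, and it applies to the Riemann $\zeta$ function.
\end{abstract}

\maketitle

\section{Introduction}

Euler's $\Gamma$ function is the meromorphic function on $\CC$ which is given for $\Re(z)>0$ by
\[
\Gamma(z)=\int_0^\infty t^{z-1}e^{-t}\,\mathrm{d}t .
\]
It has no zeros, and its poles are the points $-m$ for $m=0,1,2,\ldots$. These poles are simple, and their residues $(-1)^m/m!$ decay faster than any power of $m$.

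We use this decay to give a new proof of the main theorem of Eterovi\'c and Padgett \cite[Theorem~1.1]{EP}.

\begin{theorem}\label{thm:main}
Let $V\subseteq\CC^{2n}$ be an irreducible algebraic variety whose projection to the first $n$ coordinates has dimension $n$. Suppose that none of the last $n$ coordinates vanishes identically on $V$. Then the points $(\bz,\Gamma(\bz))$ which lie on $V$ are Zariski dense in $V$.
\end{theorem}

In \cite{EP} it is assumed that no coordinate is constant on $V$. The assumption above is slightly weaker, and it is necessary because $\Gamma$ has no zeros.

Results of this kind are instances of the \emph{existential closedness problem}. For varieties with a dominant projection, that problem was solved for the exponential function by Brownawell and Masser \cite{BM} (see also \cite{DFT}), for the exponential maps of abelian varieties in \cite{AKM}, and for the modular $j$ function in \cite{EH}. A recent preprint of Aslanyan \cite{Asl} treats all broad and free varieties for $j$, extended to both half planes.

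For $\Gamma$, the only earlier proof we know is the one in \cite{EP}. It studies the level curves of $|\Gamma|$ and $\arg\Gamma$ in the upper right quadrant by means of Stirling's formula and the Weierstrass product, assembles contours out of these curves, and applies Rouch\'e's theorem in several variables. On the algebraic side, it cuts $V$ down to dimension $n$ and uses the extension of algebraic maps to the hyperplane at infinity from \cite[Proposition~3.2]{AKM}.

None of these steps is needed if one works near the poles instead. In the variable $u=z+m$, the equation $\Gamma(z)=A(z)$ becomes the fixed point equation
\[
u=\frac{u\,\Gamma(u-m)}{A(u-m)}.
\]
On the disk $|u|\leq\frac12$ the numerator is holomorphic and of size $O(2^m/m!)$, while an algebraic denominator is at worst polynomially small in $m$. So the right hand side maps the disk into itself, and it has a fixed point. The same reasoning works for $n$ equations on a product of $n$ disks. The complete proof consists of Lemma~\ref{lem:gamma}, Lemma~\ref{lem:section} and \S\ref{subsec:proofs}, and it quotes only textbook results.

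Several of the ideas have precedents. Moving to infinity along a ray of lattice points, on which algebraic functions grow polynomially, is the strategy of \cite{BM,DFT}. Lemma~\ref{lem:section} is a version of a folklore construction (compare \cite[\S3]{AKM}), with Rabinowitsch's trick built in. In one variable, Aslanyan, Eterovi\'c and Mantova \cite[\S4]{AEM} solve equations with periodic coefficients near the translates of a pole. It is also classical that $\zeta(z)=a$ has solutions near the trivial zeros of $\zeta$; see \cite{Ono} for an extension to polynomials in the derivatives of $\zeta$, and \cite{Bes} for a count of the solutions of $1/\Gamma(z)=w$ with $w$ small. Our contribution is the observation that the poles of $\Gamma$ reduce all of Theorem~\ref{thm:main} to one application of Brouwer's theorem. The solutions we find have their coordinates in the left half plane, so we do not recover the additional results of \cite{EP} on solutions in the right half plane.

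The paper is organized as follows. In \S\ref{sec:background} we prove the one estimate on $\Gamma$ that we need, and in \S\ref{sec:one} we illustrate its use on a single equation. In \S\ref{sec:proof} we prove Theorem~\ref{thm:main}, and then we count solutions and adapt the argument to $\zeta$.

\subsection{Notation and conventions}
\begin{enumerate}[(a)]
\item Bold letters stand for $n$-tuples. We put $\Gamma(\bz):=(\Gamma(z_1),\ldots,\Gamma(z_n))$ and $\|\bz\|:=\max_i|z_i|$.
\item The coordinates on $\CC^{2n}$ are $(\bX,\bY)$, and $\CC[V]$ is the coordinate ring of $V$. Varieties are irreducible. Theorem~\ref{thm:main} extends at once to an algebraic set all of whose components satisfy its hypotheses.
\item We write $\ZZ^+$ for the positive integers and $\Delta:=\{u\in\CC:|u|\leq\frac12\}$. For $\mm\in(\ZZ^+)^n$, the closed polydisk of radius $\frac12$ around $-\mm$ is $B_{\mm}:=\{\bu-\mm:\bu\in\Delta^n\}$.
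\end{enumerate}

\section{Background on \texorpdfstring{$\Gamma$}{Gamma}}\label{sec:background}

We use only that $\Gamma$ is holomorphic for $\Re(z)>0$, that $\Gamma(1)=1$, and that $\Gamma(z+1)=z\Gamma(z)$. For $m\in\ZZ^+$ put
\[
\delta_m:=\frac{2^m}{m!}\,\max_{u\in\Delta}|\Gamma(1+u)|.
\]
The sequence $\delta_m$ is non-increasing, and $m^N\delta_m\to0$ for every fixed $N$.

\begin{lemma}\label{lem:gamma}
For each $m\in\ZZ^+$, the function $g_m(u):=u\,\Gamma(u-m)$ extends continuously to $\Delta$, with $g_m(0)\neq0$ and $|g_m|\leq\delta_m$ on $\Delta$.
\end{lemma}

\begin{proof}
Applying the difference equation $m+1$ times gives
\[
g_m(u)=\frac{\Gamma(1+u)}{(u-1)(u-2)\cdots(u-m)},
\]
and $|u-k|\geq k/2$ for all $u\in\Delta$ and $k\geq1$.
\end{proof}

\section{The case of a Rational Function}\label{sec:one}

This section is not needed later, but it shows the whole analytic argument. Recall Brouwer's theorem: a continuous map from a non-empty compact convex subset of a Euclidean space to itself has a fixed point.

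\begin{prop}
Let $A\in\CC(z)$ be non-zero. For every large enough integer $m$, the equation $\Gamma(z)=A(z)$ has a solution with $0<|z+m|<\frac12$.
\end{prop}

\begin{proof}
There is $N$ such that, for large $m$, the function $A(u-m)$ is continuous and has modulus at least $m^{-N}$ on $\Delta$. Once $m^N\delta_m<\frac12$, Lemma~\ref{lem:gamma} shows that $u\mapsto g_m(u)/A(u-m)$ maps $\Delta$ into its interior. Let $u$ be a fixed point. Then $u\neq0$ because $g_m(0)\neq0$, so we may cancel $u$ to get $\Gamma(u-m)=A(u-m)$.
\end{proof}

\section{Proof of the Main Result}\label{sec:proof}

Fix $V$ as in Theorem~\ref{thm:main}, and fix a polynomial $F\in\CC[\bX,\bY]$ which does not vanish identically on $V$. We have to find a point $(\bz,\Gamma(\bz))\in V$ at which $F\neq0$.

\subsection{The algebraic set-up}

We first solve the equations of $V$ for $\bY$ in terms of $\bX$, with polynomial bounds. We use two standard facts from algebra \cite[Chapters V and IX]{Lang}. A field which is finitely generated as an algebra over a subfield is a finite extension of it (the Nullstellensatz), and a finite extension in characteristic zero is generated by one element.

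\begin{lemma}\label{lem:section}
There are a non-constant polynomial $D\in\CC[\bX]$ and $N\in\ZZ^+$ with the following property. On every closed polydisk $B\subset\CC^n$ on which $|D|\geq1$, there is a continuous map $\bA:B\to(\CC^\times)^n$ such that, for all $\bz\in B$ and all $i$,
\[
(\bz,\bA(\bz))\in V,\qquad F(\bz,\bA(\bz))\neq0,\qquad (2+\|\bz\|)^{-N}\leq|A_i(\bz)|\leq(2+\|\bz\|)^{N}.
\]
\end{lemma}

\begin{proof}
Since $V$ is irreducible, $FY_1\cdots Y_n$ is a non-zero element of the domain $\CC[V]$. Let $S$ be the domain obtained by inverting it. The projection of $V$ is Zariski dense in $\CC^n$, so $\CC[\bX]$ is a subring of $S$. Inverting also the non-zero elements of $\CC[\bX]$ therefore gives a non-zero finitely generated $\CC(\bX)$-algebra. By the two facts above, its quotient by a maximal ideal has the form $\CC(\bX)[T]/(P)$ with $P$ monic and irreducible. In particular, the discriminant of $P$ is non-zero.

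The $\CC$-algebra $S$ is finitely generated. Taking a common denominator, we can thus choose a non-constant $D\in\CC[\bX]$ such that $R:=\CC[\bX,1/D]$ contains the coefficients of $P$ and the inverse of its discriminant, and such that the image of $S$ lies in the subring $R[T]/(P)$ of $\CC(\bX)[T]/(P)$.

Where $D(\bz)\neq0$, the monic polynomial $P(\bz,T)$ has simple roots. By the implicit function theorem, these roots form a covering space of $\{D\neq0\}$. A polydisk $B$ as in the statement is convex, so the covering has a section over it: there is a continuous $\theta:B\to\CC$ with $P(\bz,\theta(\bz))=0$. For $\bz\in B$, evaluation at $(\bX,T)=(\bz,\theta(\bz))$ gives a $\CC$-algebra homomorphism
\[
S\longrightarrow R[T]/(P)\longrightarrow\CC
\]
which sends $X_i$ to $z_i$. Let $A_i(\bz)$ be the image of $Y_i$. The equations of $V$ hold in $S$, so $(\bz,\bA(\bz))\in V$. The elements $F$ and $Y_i$ are units of $S$, so $F(\bz,\bA(\bz))$ and $A_i(\bz)$ are non-zero.

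Finally, $A_i(\bz)$ and $1/A_i(\bz)$ are given by polynomials in $\bz$, $1/D(\bz)$ and $\theta(\bz)$ which do not depend on $B$. In particular they are continuous. Since $|D|\geq1$ on $B$, each element of $R$ is bounded there by a power of $2+\|\bz\|$ with exponent independent of $B$. The same holds for $\theta$, because a root of a monic polynomial has modulus at most $1$ plus the largest modulus of a coefficient. Hence it holds for $A_i$ and $1/A_i$.
\end{proof}

\subsection{The proofs}\label{subsec:proofs}

The analytic step applies to arbitrary continuous functions.

\begin{prop}\label{prop:fixed}
Let $\mm\in(\ZZ^+)^n$, and let $\bA:B_{\mm}\to\CC^n$ be continuous with $|A_i|>2\delta_{m_i}$ on $B_{\mm}$ for all $i$. Then $\Gamma(\bz)=\bA(\bz)$ for some $\bz$ in the interior of $B_{\mm}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:gamma}, the continuous map
\[
\bu\longmapsto\left(\frac{g_{m_1}(u_1)}{A_1(\bu-\mm)},\ldots,\frac{g_{m_n}(u_n)}{A_n(\bu-\mm)}\right)
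\]
sends $\Delta^n$ into its interior. By Brouwer's theorem it has a fixed point $\bu$. Put $\bz:=\bu-\mm$. For each $i$ we have $u_i\neq0$, because $g_{m_i}(0)\neq0$. So $z_i$ is not a pole of $\Gamma$, and we may cancel $u_i$ from
\[
u_iA_i(\bz)=g_{m_i}(u_i)=u_i\Gamma(z_i).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $D$ and $N$ from Lemma~\ref{lem:section}, and suppose that $\mm\in(\ZZ^+)^n$ satisfies
\begin{equation}\label{eq:good}
|D|\geq1\ \text{ on }B_{\mm}\qquad\text{and}\qquad (3+\|\mm\|)^{N}\delta_{m_i}<\tfrac12\ \text{ for all }i.
\end{equation}
Then Lemma~\ref{lem:section} gives a map $\bA$ on $B_{\mm}$ with $|A_i|\geq(3+\|\mm\|)^{-N}>2\delta_{m_i}$. By Proposition~\ref{prop:fixed} there is $\bz$ in the interior of $B_{\mm}$ with $\Gamma(\bz)=\bA(\bz)$. Thus $(\bz,\Gamma(\bz))\in V$ and $F(\bz,\Gamma(\bz))\neq0$.

It remains to find such an $\mm$. Let $d\geq1$ be the degree of $D$, and let $H$ be its homogeneous part of degree $d$. Since $H\neq0$, there is $\bc\in(\ZZ^+)^n$ with $H(\bc)\neq0$. As the integer $t$ tends to infinity, we have
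\[
|D(\bu-t\bc)|=|H(\bc)|\,t^d+O(t^{d-1})\to\infty
\]
uniformly for $\bu\in\Delta^n$, and also $(3+t\|\bc\|)^N\delta_{tc_i}=O(t^N\delta_t)\to0$. So $\mm=t\bc$ satisfies \eqref{eq:good} for all large $t$.
\end{proof}

\subsection{Distribution of solutions}

Most $\mm$ satisfy \eqref{eq:good}, and this gives a count in every dimension. For $n=1$, a linear lower bound coming from the right half plane appears in \cite[\S3.2]{EP}.

\begin{cor}
As $r\to\infty$, there are at least $(1-o(1))r^n$ points $\bz$ with $\|\bz\|\leq r$ such that $(\bz,\Gamma(\bz))\in V$ and $F(\bz,\Gamma(\bz))\neq0$.
\end{cor}

\begin{proof}
Keep the notation of the last proof. Fix $0<\epsilon<\frac12$ and consider the open set
\[
U_\epsilon:=\{\mathbf{x}\in(\epsilon,1-\epsilon)^n:|H(\mathbf{x})|>\epsilon\}.
\]
If $\mm\in\ZZ^n\cap rU_\epsilon$, then $\epsilon r<m_i<(1-\epsilon)r$ for all $i$, and $|D|\geq\epsilon r^d-O(r^{d-1})$ on $B_{\mm}$, uniformly in $\mm$. So for large $r$ every such $\mm$ satisfies \eqref{eq:good}, and the interior of $B_{\mm}$ contains a point of the required kind. These interiors are disjoint, and there are at least $(\operatorname{vol}(U_\epsilon)-o(1))r^n$ of them. The real zeros of $H$ form a set of measure zero, so $\operatorname{vol}(U_\epsilon)\to1$ as $\epsilon\to0$.
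\end{proof}

\subsection{Adapting the argument to \texorpdfstring{$\zeta$}{zeta}}

The trivial zeros of the Riemann $\zeta$ function can play the role of the poles of $\Gamma$. The case $n=1$ of the next result is proved by a different method in \cite[\S3.1]{EP}.

\begin{prop}
Theorem~\ref{thm:main} holds with $\zeta$ in place of $\Gamma$.
\end{prop}

\begin{proof}
For even $m\in\ZZ^+$ and $u\in\Delta$ define
\[
h_m(u):=\frac{2(2\pi)^{m-u}\cos\left(\frac{\pi}{2}(u-m)\right)g_m(u)}{\zeta(1+m-u)}.
\]
The function $1/\zeta$ is holomorphic and bounded for $\Re(z)\geq2$. So, by Lemma~\ref{lem:gamma}, $h_m$ is continuous, $h_m(0)\neq0$, and $h_m=O((4\pi)^m/m!)$ uniformly on $\Delta$. The functional equation $\zeta(1-z)=2(2\pi)^{-z}\cos(\pi z/2)\Gamma(z)\zeta(z)$, for which see \cite[Chapter II]{Tit}, gives $h_m(u)\zeta(u-m)=u$.

Take $\mm=t\bc$ and $\bA$ as in the proof of Theorem~\ref{thm:main}, with $t$ large and even. By the upper bound in Lemma~\ref{lem:section}, the map with coordinates $h_{m_i}(u_i)A_i(\bu-\mm)$ sends $\Delta^n$ to itself, so it has a fixed point $\bu$. As before, each $u_i$ is non-zero. Multiplying $u_i=h_{m_i}(u_i)A_i(\bu-\mm)$ by $\zeta(u_i-m_i)/u_i$ gives $\zeta(u_i-m_i)=A_i(\bu-\mm)$. Hence $V$ contains a point of the graph of $\zeta$ at which $F\neq0$.
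\end{proof}

\end{document}
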